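\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand\mo{\mathcal O}
\newcommand\ma{\mathcal A}
\newcommand\mb{\mathcal B}
\newcommand\mf{\mathcal F}
\newcommand\lra{\longrightarrow}
\newcommand\OOmega{\overline{\Omega}^3_X}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathfrak I}
\newcommand\tX{\tilde X}
\newcommand\tY{\tilde Y}
\newcommand\sing{\operatorname{sing}}
\newcommand\reg{\operatorname{reg}}

\begin{document}
\title{Defect via exceptional quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cynk--Rams formulae for the Hodge numbers of big resolutions of hypersurfaces with A-D-E singularities, by restricting to the hypersurface before resolving it.
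\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give a simpler proof of the defect formulae of Cynk and Rams \cite[Thm~3.2]{CR}. Consider a normal complete fourfold $X$ and a hypersurface $Y$ with A-D-E singularities that lies in the smooth locus of $X$. Blowing up singular points until none is left produces the {\sl big resolution} $\tY\to Y$. Write $\OOmega$ for the direct image on $X$ of $\Omega^3_{\reg(X)}$, and put $\chi_+:=\chi-h^0$. The theorem says that the vanishings
\begin{equation}\label{eq-van}
\begin{gathered}
h^2(\OOmega)=h^1(\OOmega(Y))=h^1(\mo_X(Y+K_X))=0,\\
h^2(\mo_X(-Y))=h^3(\mo_X(-Y))=0
\end{gathered}
\end{equation}
imply (see Thm~\ref{thm-main})
\begin{equation}\label{eq-main}
\begin{aligned}
h^{1,1}(\tY)={}&h^1(\mo_X)-h^1(\mo_X(-Y))+\chi_+(\OOmega(Y))+h^3(\OOmega)-h^4(\OOmega)\\
&-\chi_+(\mo_X(2Y+K_X))+\chi_+(\mo_X(Y+K_X))+\mu_Y+\delta_Y,\\[1ex]
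h^{1,2}(\tY)={}&h^2(\mo_X)-h^0(\OOmega(Y))+h^0(\OOmega)-h^1(\OOmega)\\
&+h^0(\mo_X(2Y+K_X))-h^0(\mo_X(Y+K_X))-\mu_Y+\delta_Y.
\end{aligned}
\end{equation}
Here $\mu_Y$ counts the singular points of $Y$, infinitely near ones included. They impose $\mu_Y-\delta_Y$ independent conditions on the sections of $\mo_X(2Y+K_X)$, and $\delta_Y$ is called the defect (Def.~\ref{def-defect}).

The first formula of this kind is Clemens' equality $h^{1,1}(\tY)=1+\mu_Y+\delta_Y$ for nodal double solids \cite{Clemens}. Werner \cite{Werner} obtained its analogue for nodal hypersurfaces in $\PP_4$; for topological and Hodge-theoretic methods see \cite{Dimca}, \cite{JS}. Using the conormal sequence of $\tY$, Cynk \cite{Cynk1} treated ample nodal hypersurfaces in smooth fourfolds, and Rams \cite{Rams} treated A-D-E hypersurfaces in projective normal Cohen--Macaulay fourfolds. Both need assumptions stronger than \eqref{eq-van}.

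The proof of the general theorem in \cite{CR} takes place on the blown-up fourfold $\tX$. It first compares the cohomology of five sheaves on $\tX$ with that of their counterparts on $X$ \cite[Lemma~3.1]{CR}. This requires forms with logarithmic poles along the exceptional divisors, higher direct images of sheaves of forms, and a separate argument to control a differential of a Leray spectral sequence. It then passes from $\tX$ to $\tY$ by the residue sequence and a resolution of the sheaf of $3$-forms with logarithmic poles along $\tY$. The survey \cite{CR2} and the later papers \cite{Cynk2}, \cite{Cynk3} also rely on logarithmic forms.

Here the order is reversed: we restrict to $Y$ first and blow up afterwards. Only two vector bundles on $Y$ are then involved, namely $\Omega^3_X(Y)|_Y$ and $\Omega^4_X(2Y)|_Y$. When a double point is blown up, with exceptional quadric $Q$, the first gains a copy of $\mo_Q(-2)$ and the second loses a copy of $\mo_Q$. The formulae follow from the cohomology of these two line bundles. No logarithmic forms and no higher cohomology groups on $\tX$ occur, and the only higher direct images are those of the structure sheaf, which vanish. The singularities of $X$ need no separate treatment, because the argument sees only a neighbourhood of $Y$.

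Three ingredients have precedents. The sequence \eqref{eq-amb} is a twist of one in the proof of \cite[Lemma~3.1]{CR}, and appears for nodes in the proof of \cite[Prop.~3]{Cynk2}; we verify it directly. The sequence \eqref{eq-normal} is the Serre dual of the conormal sequence used in \cite{Cynk1}, \cite{Rams}. Deriving $h^{1,1}$ from $h^{1,2}$ through an Euler characteristic is a standard device (cf.\ \cite{Cynk2}, \cite{Cynk3}).

In Sect.~\ref{sect-smooth} we compute the Hodge numbers when $X$ is smooth but not necessarily complete. In Sect.~\ref{sect-main} we apply the result to $\reg(X)$ and read off \eqref{eq-main}.

\vspace{1ex}
\noindent
{\em Notations and conventions:} We work over $\CC$. Varieties, and in particular hypersurfaces, are irreducible; for reducible $Y$ see Remark~1 in Sect.~\ref{sect-main}. We write $h^{p,q}=h^q(\Omega^p)$.

\section{Smooth ambient variety}\label{sect-smooth}

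In this section $X$ is a smooth fourfold, possibly not complete, and $Y\subset X$ is a complete hypersurface with A-D-E singularities. The only property of these singularities we use is the one that underlies the definition of the big resolution (see \cite[Sect.~3]{Rams}). Namely, the smooth threefold $\tY$ is the strict transform of $Y$ under a composition $\pi:\tX\to X$ of $\mu_Y$ blow-ups, each centered at one double point of the current strict transform, and all these strict transforms have isolated singularities. By Serre's criterion they are normal.

\begin{defn}[{cf.\ \cite[Def.~2.1]{CR}}]\label{def-defect}
Write $K_{\tX/X}=\sum k_lE_l$ and $\pi^*Y=\tY+\sum m_lE_l$, where the $E_l$ are the exceptional prime divisors. Set
$$
\II_Y:=\pi_*\mo_{\tX}\Bigl(\sum(k_l-2m_l)E_l\Bigr),\qquad V_Y:=H^0(\Omega^4_X(2Y)\otimes\II_Y).
$$
The {\sl defect} of $Y$ is $\delta_Y:=\mu_Y-\dim\bigl(H^0(\Omega^4_X(2Y))/V_Y\bigr)$.
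\end{defn}

By the projection formula, $V_Y=H^0(\Omega^4_{\tX}(2\tY))$. Consider the vector bundles
$$
\ma:=\Omega^3_X(Y)|_Y,\qquad \mb:=\Omega^4_X(2Y)|_Y
$$
and the restriction map $\rho:H^0(\Omega^4_X(2Y))\to H^0(\mb)$. Let $\tilde\ma$, $\tilde\mb$ be the bundles defined in the same way by $\tY\subset\tX$.

\begin{lem}\label{lem-blowup}
The following equalities hold:\\
a) $h^i(\mo_{\tY})=h^i(\mo_Y)$ for all $i$, and $h^i(\tilde\ma)=h^i(\ma)$ for $i=0,1$;\\
b) $\chi(\tilde\ma)=\chi(\ma)+\mu_Y$ and $\chi(\tilde\mb)=\chi(\mb)-\mu_Y$;\\
c) $h^0(\tilde\mb)=h^0(\mb)-\mu_Y+\delta_Y$, provided $\rho$ is surjective.
\end{lem}

\begin{proof}
Let $\sigma:X'\to X$ be the blow-up of one double point $P\in Y$, with exceptional divisor $E\cong\PP_3$. Let $Y'=\sigma^*Y-2E$ be the strict transform, $\tau:Y'\to Y$ the induced map, and $\ma'$, $\mb'$ the bundles of the pair $Y'\subset X'$. The scheme $Q:=E\cap Y'$ is a quadric in $E$, possibly singular or reducible. The sequences $0\to\mo_E(k-2)\to\mo_E(k)\to\mo_Q(k)\to0$ show that $\mo_Q(k)$ has no higher cohomology for $k\ge0$, and that
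\begin{equation}\label{eq-quadric}
h^0(\mo_Q(-2))=h^1(\mo_Q(-2))=0,\qquad \chi(\mo_Q(-2))=\chi(\mo_Q)=1.
\end{equation}
The structure sheaves of the infinitesimal neighbourhoods of $Q$ in $Y'$ are successive extensions of sheaves $\mo_Q(k)$ with $k\ge 0$. Hence $R^i\tau_*\mo_{Y'}=0$ for $i>0$, by the theorem on formal functions \cite[Thm~III.11.1]{hart}. Also $\tau_*\mo_{Y'}=\mo_Y$, as $Y$ is normal. Thus
\begin{equation}\label{eq-rational}
H^i(Y',\tau^*\mf)=H^i(Y,\mf)\quad\text{for all $i$ and every vector bundle $\mf$ on $Y$.}
\end{equation}

\noindent
{\sl a), b)} Take local parameters $x_1,\dots,x_4$ at $P$ and consider the chart $x_1=t$, $x_i=tu_i$ ($i=2,3,4$) of $X'$; the other charts are symmetric. A local equation of $Y$ becomes $t^2g$, where $g$ is an equation of $Y'$. For $2\le i<j\le4$ we have
$$
dx_1\wedge dx_i\wedge dx_j=t^2\,dt\wedge du_i\wedge du_j,
$$
and modulo these three forms $dx_2\wedge dx_3\wedge dx_4$ equals $t^3\,du_2\wedge du_3\wedge du_4$. So pull-back of forms identifies $\sigma^*(\Omega^3_X(Y))$ with the subsheaf of $\Omega^3_{X'}(Y')$ generated by
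$$
g^{-1}\,dt\wedge du_i\wedge du_j\qquad\text{and}\qquad g^{-1}t\,du_2\wedge du_3\wedge du_4 .
$$
This subsheaf is the kernel of the restriction map onto $\Omega^3_E(Q)\cong\mo_E(-2)$, so the sequence
\begin{equation}\label{eq-amb}
0\lra\sigma^*(\Omega^3_X(Y))\lra\Omega^3_{X'}(Y')\lra\mo_E(-2)\lra0
\end{equation}
is exact. Since $g$ is not a zero divisor on $\mo_E$, it stays exact on $Y'$:
\begin{equation}\label{eq-A}
0\lra\tau^*\ma\lra\ma'\lra\mo_Q(-2)\lra0.
\end{equation}
Next, $K_{X'/X}=3E$ gives $\Omega^4_{X'}(2Y')=\sigma^*(\Omega^4_X(2Y))(-E)$, and hence the exact sequence
\begin{equation}\label{eq-B}
0\lra\mb'\lra\tau^*\mb\lra\mo_Q\lra0.
\end{equation}
By \eqref{eq-quadric} and \eqref{eq-rational}, one blow-up therefore preserves $h^i(\mo_Y)$, $h^0(\ma)$ and $h^1(\ma)$, raises $\chi(\ma)$ by one, and lowers $\chi(\mb)$ by one. Repeating this $\mu_Y$ times proves a) and b).

\noindent
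{\sl c)} By the formula for $\Omega^4_{X'}(2Y')$, its global sections are the sections of $\Omega^4_X(2Y)$ that vanish at $P$. By \eqref{eq-B} and \eqref{eq-rational}, those of $\mb'$ are the sections of $\mb$ that vanish at $P$. These identifications are the identity away from $P$, so they commute with the restriction maps. Since $P$ lies on $Y$, we get $H^0(\Omega^4_{X'}(2Y'))=\rho^{-1}(H^0(\mb'))$, and by iteration
$$
V_Y=\rho^{-1}(H^0(\tilde\mb)).
$$
If $\rho$ is surjective, the codimension of $H^0(\tilde\mb)$ in $H^0(\mb)$ thus equals that of $V_Y$ in $H^0(\Omega^4_X(2Y))$, which is $\mu_Y-\delta_Y$.
\end{proof}

\begin{thm}\label{thm-smooth}
Let $Y$ be a complete hypersurface with A-D-E singularities in a smooth fourfold $X$. If $h^1(\ma)=0$ and $\rho$ is surjective, then
\begin{align*}
h^{1,1}(\tY)&=h^1(\mo_Y)+\chi_+(\ma)-\chi_+(\mb)+\mu_Y+\delta_Y,\\
h^{1,2}(\tY)&=h^2(\mo_Y)-h^0(\ma)+h^0(\mb)-\mu_Y+\delta_Y.
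\end{align*}
\end{thm}

\begin{proof}
The third exterior power of the conormal sequence of the smooth divisor $\tY\subset\tX$ is $0\to\Omega^2_{\tY}(-\tY)\to\Omega^3_{\tX}|_{\tY}\to\Omega^3_{\tY}\to0$. After a twist by $\tY$, adjunction turns it into
\begin{equation}\label{eq-normal}
0\lra\Omega^2_{\tY}\lra\tilde\ma\lra\tilde\mb\lra0 .
\end{equation}
By Lemma~\ref{lem-blowup} we have $h^1(\tilde\ma)=0$. So \eqref{eq-normal} and the lemma give, for the Hodge numbers of $\tY$,
\begin{align*}
h^{2,1}-h^{2,0}&=h^0(\tilde\mb)-h^0(\tilde\ma)=h^0(\mb)-h^0(\ma)-\mu_Y+\delta_Y,\\
\chi(\Omega^2_{\tY})&=\chi(\tilde\ma)-\chi(\tilde\mb)=\chi(\ma)-\chi(\mb)+2\mu_Y.
\end{align*}
The sum of these two equalities is
$$
h^{2,2}-h^{2,3}=\chi_+(\ma)-\chi_+(\mb)+\mu_Y+\delta_Y.
$$
On every smooth complete threefold, projective or not, one has Serre duality $h^{p,q}=h^{3-p,3-q}$ and Hodge symmetry $h^{p,q}=h^{q,p}$ (for the latter see \cite[Prop.~5.3]{Deligne}). Together with Lemma~\ref{lem-blowup}.a they yield $h^{2,2}=h^{1,1}$, $h^{2,1}=h^{1,2}$, $h^{2,3}=h^1(\mo_Y)$ and $h^{2,0}=h^2(\mo_Y)$. The theorem follows.
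\end{proof}

Since $X$ need not be complete, the classical case of cyclic covers (cf.\ \cite[Example~2.1]{CR}) becomes short as well.

\begin{exmp}
Let $d\ge1$, $k\ge2$, and let $p:Y\to\PP_3$ be a cyclic $k$-fold cover branched along a surface of degree $dk$. Suppose that $Y$ has A-D-E singularities, and take for $X$ the total space of $\mo_{\PP_3}(d)$. Then $\mb=p^*\mo_{\PP_3}(2kd-d-4)$, and the relative cotangent sequence of $X\to\PP_3$ gives
$$
0\lra p^*\mo_{\PP_3}(kd-4)\lra\ma\lra p^*\bigl(\Omega^2_{\PP_3}(kd-d)\bigr)\lra0 .
$$
The sheaf $p_*\mo_Y=\bigoplus_{j=0}^{k-1}\mo_{\PP_3}(-jd)$ is a split quotient of the direct image of $\mo_X$, so $\rho$ is surjective. Push $\mb$ and the above sequence forward to $\PP_3$. By Bott's formula, the only higher cohomology that occurs is one copy of $H^2(\Omega^2_{\PP_3})=\CC$, coming from the last term of the sequence. Hence $h^1(\ma)=0$, $\chi_+(\ma)=1$ and $\chi_+(\mb)=0$. As $h^1(\mo_Y)=0$, Thm~\ref{thm-smooth} gives $h^{1,1}(\tY)=1+\mu_Y+\delta_Y$.
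\end{exmp}

\section{Main result}\label{sect-main}

Now let $X$ be a normal complete fourfold, and let $Y\subset X$ be a hypersurface with A-D-E singularities that does not meet $\sing(X)$. The notation of Sect.~\ref{sect-smooth} will refer to the pair $Y\subset\reg(X)$. Since $X$ is normal, $\mo_X(2Y+K_X)$ has the same sections on $X$ as on $\reg(X)$. Def.~\ref{def-defect} therefore reads
$$
\delta_Y=h^0(\mo_X(2Y+K_X)\otimes\II_Y)-\bigl(h^0(\mo_X(2Y+K_X))-\mu_Y\bigr),
$$
which is the defect as defined in \cite{CR}.

\begin{thm}[{Cynk--Rams \cite[Thm~3.2]{CR}}]\label{thm-main}
Suppose that $Y$ is a hypersurface with A-D-E singularities in a normal complete fourfold $X$, that $Y\cap\sing(X)=\emptyset$, and that the vanishings \eqref{eq-van} hold. Then the Hodge numbers of the big resolution $\tY$ are given by \eqref{eq-main}.
\end{thm}

\begin{proof}
As $X$ is smooth along $Y$, the restriction sequences
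\begin{gather*}
0\lra\OOmega\lra\OOmega(Y)\lra\ma\lra0,\\
0\lra\mo_X(Y+K_X)\lra\mo_X(2Y+K_X)\lra\mb\lra0,\\
0\lra\mo_X(-Y)\lra\mo_X\lra\mo_Y\lra0
\end{gather*}
are exact. Since $h^1(\OOmega(Y))=h^2(\OOmega)=0$, the first gives $h^1(\ma)=0$ and
\begin{align*}
h^0(\ma)&=h^0(\OOmega(Y))-h^0(\OOmega)+h^1(\OOmega),\\
\chi_+(\ma)&=\chi_+(\OOmega(Y))+h^3(\OOmega)-h^4(\OOmega).
\end{align*}
Since $h^1(\mo_X(Y+K_X))=0$, the second shows that $\rho$ is surjective and
\begin{align*}
h^0(\mb)&=h^0(\mo_X(2Y+K_X))-h^0(\mo_X(Y+K_X)),\\
\chi_+(\mb)&=\chi_+(\mo_X(2Y+K_X))-\chi_+(\mo_X(Y+K_X)).
\end{align*}
Since $h^2(\mo_X(-Y))=h^3(\mo_X(-Y))=0$ and $H^0(\mo_X)=H^0(\mo_Y)=\CC$, the third gives
\begin{equation}\label{eq-O}
h^1(\mo_Y)=h^1(\mo_X)-h^1(\mo_X(-Y)),\qquad h^2(\mo_Y)=h^2(\mo_X).
\end{equation}
Thus Thm~\ref{thm-smooth} applies to $Y\subset\reg(X)$, and substituting these six values in it yields \eqref{eq-main}.
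\end{proof}

\noindent
Remarks: 1. Irreducibility of $Y$ matters only in \eqref{eq-O}. If $Y$ has $c$ components (disjoint, as $Y$ is normal), then $h^0(\mo_Y)=c$, and the same proof gives \eqref{eq-main} with $c-1$ added to the right-hand side of the formula for $h^{1,1}(\tY)$. This term does occur: two fibres of $\PP_1\times\PP_3\to\PP_1$ satisfy \eqref{eq-van}.\\
2. Surjectivity of $\rho$ serves only to identify $\delta_Y$ with $h^0(\tilde\mb)-h^0(\mb)+\mu_Y$. If this number is used in place of $\delta_Y$, Thm~\ref{thm-smooth} holds under the single assumption $h^1(\ma)=0$.

\end{document}
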